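\documentclass[twocolumn,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\sect}[1]{\medskip{\it \textbf{#1} --- }}
\newcommand{\pf}{\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\title{Reducing multiloop Feynman integrals with a bounded number of dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum-integral method of Liu and Ma reduces Feynman integrals layer by layer. It leaves open at which layer the reduction closes and at which order the series may be truncated. We bound both at every loop order. For independent internal masses and arbitrary external momenta, every $L$-loop integral reduces to numerator-free master integrals with at most $\min(t,L^2+L-2)$ dots, where $t$ is the number of irreducible scalar products of their sector. The second bound is independent of the number of legs. At two loops it equals four, and it is attained. A candidate relation is exact once it holds to an explicit order that is linear in its degree. For arbitrary masses we give an explicit closing layer when the propagator powers are symbolic.
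\end{abstract}

\maketitle
\allowdisplaybreaks

\sect{Introduction}
Precise predictions in quantum field theory require multiloop Feynman integrals, which are usually computed after a reduction to finitely many master integrals (MIs)~\cite{CT,Laporta,SP}. Liu and Ma~\cite{LM} gave every propagator an auxiliary mass, expanded around infinite mass in equal-mass vacuum integrals, and read off reduction relations from the series. Their scheme reduces the layer $\mathbf{m^+}\vec\nu$, the set of integrals obtained from the propagator powers $\vec\nu$ by adding $m$ dots, to simpler integrals. In two-loop examples they found that $m=2$ or $3$ works, and that $30\%$ more equations than unknowns are enough. Both findings are empirical.

The approach has since developed into block-triangular reduction~\cite{GLM,Blade}, the evaluation of integrals from linear relations alone~\cite{LMW,LA}, and the analyticity bootstrap~\cite{AB}. The number of MIs is understood through critical points and Euler characteristics~\cite{LP,BBKP,AFST}. In large spacetime dimension, reduction degenerates to algebra on these critical points~\cite{Baikov2,MP,MHT}, which was recently turned into an efficient algorithm~\cite{WY}. The branch representation~\cite{HHM,HMWY} shows that the number of essential integration variables need not grow with the number of legs.

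These methods determine a basis case by case. Numerator-free bases are known to exist~\cite{vMPS} and are known explicitly for special families~\cite{KK}. General pole-order theorems~\cite{DD} control the degrees of integrands, but by quantities that grow with the number of propagators. We are not aware of a bound on the dots in terms of the number of irreducible scalar products, or of the loop order alone.

In this article we prove both bounds (Theorem~\ref{th:main}) and show that they cannot be lowered in general (Proposition~\ref{pr:opt}). We also replace the $30\%$ rule by a proven truncation order (Theorem~\ref{th:order}). These results hold for independent internal masses. Special masses are treated in Theorem~\ref{th:special}.

\sect{The vacuum series and the Laplace transform}
Consider $N$ inverse propagators
\begin{equation}
\mathcal D_\alpha=\Big(\sum_{i=1}^L a_{\alpha i}\ell_i+p_\alpha\Big)^2+y_\alpha,\qquad y_\alpha=m_\alpha^2,
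\end{equation}
with $a_\alpha\in\mathbb R^L$. We use Euclidean signs and allow complex external momenta, so Minkowski and on-shell kinematics are included. Scalar integrals depend only on the external Gram matrix. If its rank is $E$, we may take $p_\alpha\in\C^E$ with the standard bilinear product. The number of scalar products is
\begin{equation}
N_s=L(L+1)/2+LE .
\end{equation}
Define
\begin{align}
A&=\sum_\alpha x_\alpha a_\alpha a_\alpha^T, & P&=\sum_\alpha x_\alpha a_\alpha p_\alpha^T,\\
U&=\det A, & f&=\sum_\alpha x_\alpha p_\alpha^2-\tr(A^{-1}PP^T).\nonumber
\end{align}
The second Symanzik polynomial is $F=U(f+y\cdot x)$. An integral with powers $\nu_\alpha\ge0$ belongs to the sector $\sigma=\{\alpha:\nu_\alpha>0\}$ and has $\sum_{\alpha\in\sigma}(\nu_\alpha-1)$ dots. It equals
\begin{equation}\label{eq:M}
\M_{\vec\nu}=\int_{\mathbb R_+^\sigma}\prod_{\alpha\in\sigma}\frac{x_\alpha^{\nu_\alpha-1}\ud x_\alpha}{\Gamma(\nu_\alpha)}\;U^{-D/2}e^{-f-y\cdot x},
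\end{equation}
with $x_\alpha=0$ for $\alpha\notin\sigma$. Sectors with $U\equiv0$ vanish and are omitted. The Cauchy--Schwarz inequality gives $|f|\le C\sum_\alpha x_\alpha$. Hence Eq.~\eqref{eq:M} converges for $\mathrm{Re}\,D<0$ and large masses, and it is defined elsewhere by continuation. Numerators and shifts $D\to D+2k$ insert polynomials in $x$, $1/U$ and $D$~\cite{Tarasov}. We count all such integrals as members of the family.

The auxiliary mass of Ref.~\cite{LM} replaces $y_\alpha$ by $y_\alpha+z$, with $z=-\ui\eta$. Rescaling $x\to x/z$ and expanding $e^{-(f+y\cdot x)/z}$ gives the series in equal-mass vacuum integrals.

We will use that $\M_{\vec\nu}=\langle T_{\vec\nu},e^{-y\cdot x}\rangle$ is the Laplace transform of a distribution $T_{\vec\nu}$ on $\mathbb R^N$, supported on the face $\mathbb R_+^\sigma$. Multiplication by $y_\alpha$ acts on $T_{\vec\nu}$ as $\partial_\alpha=\partial/\partial x_\alpha$.

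\sect{Exact relations from a finite order}
Let $\vec s$ be external invariants on which $f$ depends linearly. As in Ref.~\cite{LM}, a candidate relation has the form
\begin{equation}
R=\sum_i Q_i(D,\eta,y,\vec s\,)\,\M_i(y-\ui\eta).
\end{equation}
The $Q_i$ are homogeneous polynomials in $(\eta,y,\vec s\,)$ with coefficients rational in $D$, and all terms have the same mass dimension. Orders in $1/\eta$ are counted from the power fixed by this dimension.

\begin{thm}\label{th:order}
Let the $y_\alpha$ be independent variables, let $\deg Q_i\le d$, and let each $\M_i$ be of the form \eqref{eq:M} with at most $r$ dots. If the vacuum series of $R$ vanishes through order
\begin{equation}
K=r+(N+2L+2)(d+1),
\end{equation}
then $R=0$.
\end{thm}

\pf By homogeneity we may set $z=1$. Fix $\vec s$ and rescale it by $\kappa$. Order $k$ of the series is then the part of total degree $k$ in the Taylor expansion of $R$ in $(y,\kappa)$. Fix a real $D<-4d$ that is not a pole of the $Q_i$.

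Write $R=\langle T,e^{-y\cdot x}\rangle$. The distribution $T$ arises from the integrands by at most $d$ derivatives. Each derivative either produces a boundary term or multiplies by $U^{-2}$ and raises the degree of the numerator by at most $2L$. No terms supported on $U=0$ occur, because $D<-4d$. Thus
\begin{equation}
T=\sum_{\sigma,b}\delta^{(b)}(x_{\bar\sigma})\,h_{\sigma b}(x_\sigma,\kappa)\,U^{-D/2-2d}e^{-\kappa f-\sum_\alpha x_\alpha}.
\end{equation}
Here $\bar\sigma$ is the complement of $\sigma$, each density is restricted to $\mathbb R_+^\sigma$, and $|b|\le d$. The polynomial $h_{\sigma b}$ has degree at most $r+2Ld$ in $x$ and at most $d$ in $\kappa$.

Suppose $T\ne0$. Choose $\sigma$ maximal such that some $h_{\sigma b}\ne0$, and write $h_{\sigma b}=\kappa^jh+O(\kappa^{j+1})$ with $h\neq0$. Pair $T$ with
\begin{equation}
\psi=x_{\bar\sigma}^{\,b}\;\overline{h}(x_\sigma)\prod_{\alpha\in\sigma}x_\alpha^{d+1},
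\end{equation}
where the coefficients of $h$ are complex conjugated. The last factor removes all sectors that do not contain $\sigma$, and the first factor selects $b$. The coefficient of $\kappa^j$ in $\langle T,\psi\rangle$ is therefore $\pm b!$ times the integral of $|h|^2$ against a positive weight, and is nonzero.

On the other hand, $\langle T,\psi\rangle=\psi(-\partial_y)R|_{y=0}$. Its $\kappa^j$ coefficient involves only Taylor coefficients of degree at most $j+\deg\psi\le K$, and these vanish. Hence $T=0$. So $R=0$ for all $\vec s$ and all such $D$, and then for all $D$ by analyticity. \eop

The theorem needs only that the series coefficients vanish as functions of $D$. It does not assume that the vacuum MIs are linearly independent.

\sect{Closure of the reduction scheme}
Let
\begin{equation}
\Phi=\log U+f+y\cdot x,
\end{equation}
and let $\Phi_\sigma$ be its restriction to the variables of $\sigma$. Let $\mu_\sigma$ be the number of complex critical points of $\Phi_\sigma$ with $U\ne0$, for generic masses. These points form a generic fiber of the map $x\mapsto-\nabla(\log U+f)$ between spaces of equal dimension. They are therefore finite in number, nondegenerate, and have nonzero coordinates. Put
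\begin{equation}\label{eq:d}
d_\sigma=\min\big(N_s-|\sigma|,\;L^2+L-2\big).
\end{equation}
The first entry is the number $t$ of irreducible scalar products.

\begin{thm}\label{th:main}
Let the masses be independent and the external momenta arbitrary. Then $\mu_\sigma=0$ for $|\sigma|>N_s$. In each sector with $\mu_\sigma>0$, choose any powers $\vec\nu$ and any $m\ge d_\sigma$. One can select $\mu_\sigma$ integrals from each of the layers $\mathbf{m^+}\vec\nu$ so that together they form a basis of the whole family over $\C(D,y)$.
\end{thm}

The external invariants may be numbers or indeterminates; in the second case they are adjoined to the field. Taking unit powers for $\vec\nu$ gives MIs with $d_\sigma$ dots and no numerators. Their total power is at most $N_s$. At two loops, four dots suffice for any number of legs.

The theorem can be applied to each sector as a family of its own. It then shows that, for every $\vec\nu$ and every $m>d_\sigma$, the layer $G_1=\mathbf{m^+}\vec\nu$ reduces to the set $G_2$ consisting of $\mathbf{(m-1)^+}\vec\nu$ and the MIs of the subsectors. Such reducibility is the assumption under which Algorithm~1 of Ref.~\cite{LM} terminates, and Theorem~\ref{th:order} guarantees that its output is correct. With $m=d_\sigma+1$, the block $G_1$ has $\binom{|\sigma|+d_\sigma}{d_\sigma+1}$ elements. At fixed $L$ this is polynomial in the number of propagators.

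We prove Theorem~\ref{th:main} in the next two sections.

\sect{Separating the critical points}
The bounds come from two explicit determinants. They are in the spirit of the classical Bezoutian~\cite{SS}, which has been used to compute intersection numbers~\cite{Weinzierl}. The new point is that their degrees can be made small by using the structure of loop integrals.

\begin{lem}\label{le:sep}
For arbitrary $y$, let $x'$ be a nondegenerate critical point of $\Phi$. Then $N\le N_s$. There are homogeneous polynomials in $x$, one of degree $N_s-N$ and one of degree $L^2+L-2$, each of which is nonzero at $x'$ and vanishes at all other critical points.
\end{lem}

\pf Let $\mathcal S$ be the space of pairs $v=(v_1,v_2)$, where $v_1$ is a symmetric $L\times L$ matrix and $v_2$ is an $L\times E$ matrix. It has dimension $N_s$ and carries the nondegenerate form
\begin{equation}
\langle v,w\rangle=\tr(v_1w_1)+2\tr(v_2w_2^T).
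\end{equation}
Let $\pi_\alpha=(a_\alpha a_\alpha^T,a_\alpha p_\alpha^T)$. Let $\mathcal P$ be the span of the $\pi_\alpha$ and $\mathcal W=\mathcal P^\perp$. With $\lambda=-A^{-1}P$, differentiation gives
\begin{align}\label{eq:grad}
\partial_\alpha\Phi&=\langle\pi_\alpha,w(x)\rangle+p_\alpha^2+y_\alpha,\\
w(x)&=(A^{-1}+\lambda\lambda^T,\lambda).\nonumber
\end{align}

A shift and a complex linear change of the loop momenta alter $\Phi$ only by a constant. We may thus assume $A(x')=\one$ and $P(x')=0$, so that $(\one,0)\in\mathcal P$. Then $\partial_\alpha w(x')=-\pi_\alpha$, and the Hessian at $x'$ is $-\langle\pi_\alpha,\pi_\beta\rangle$. Nondegeneracy means that the $\pi_\alpha$ are independent and that
\begin{equation}\label{eq:nd}
\mathcal P\cap\mathcal W=0 .
\end{equation}
In particular $\dim\mathcal W=N_s-N\geq0$.

For any $x$, the pair $v(x)=w(x)-(\one,0)$ satisfies
\begin{equation}\label{eq:id}
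Av_1+Pv_2^T=\one-A,\qquad Av_2=-P .
\end{equation}
It vanishes only for $x=x'$. By Eq.~\eqref{eq:grad}, it lies in $\mathcal W$ when $x$ is critical. Below, $X^{\rm s}$ is the symmetric part of a matrix and $X^\circ$ its symmetric traceless part.

\emph{First determinant.} For given $x$, consider the square linear system for $(v,k)\in\mathcal W\times\mathcal P$,
\begin{equation}\label{eq:sys1}
(Av_1+Pv_2^T)^{\rm s}+k_1=0,\qquad Av_2+k_2=0 .
\end{equation}
The columns of $v$ are linear in $x$ and those of $k$ are constant. The determinant is therefore homogeneous of degree $N_s-N$. At a critical point $x\ne x'$, Eq.~\eqref{eq:id} gives the nonzero solution $v=v(x)$, $k=(A-\one,P)$. At $x'$ the system reads $v+k=0$, which has only the trivial solution by Eq.~\eqref{eq:nd}.

\emph{Second determinant.} Add a symmetric traceless matrix $\Theta$ to the unknowns, and consider
\begin{align}
&k_1+(A\Theta)^{\rm s}=0,\qquad k_2+v_2+\Theta P=0,\label{eq:sys2a}\\
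&\Big[Av_1+Pv_2^T-\frac{\tr A}{L}A\Theta+\frac{\tr(A\Theta)}{L}A\Big]^\circ=0 .\label{eq:sys2b}
\end{align}
There are $N_s+n_0$ equations and as many unknowns, where $n_0=L(L+1)/2-1$. Give weight $1$ to the $n_0$ rows of Eq.~\eqref{eq:sys2b} and to the $n_0$ columns of $\Theta$, and weight $0$ to all other rows and columns. Each entry is homogeneous in $x$, of degree equal to its row weight plus its column weight. The determinant is thus homogeneous of degree $2n_0=L^2+L-2$.

At a critical point $x\ne x'$, write $A^{-1}=\theta\one+\Theta$ with $\tr\Theta=0$, and take
\begin{equation}
v=v(x)\neq0,\qquad k=\theta\,(A,P)-(\one,0).
\end{equation}
We have $A\Theta=\one-\theta A$ and $\Theta P=-v_2-\theta P$, which gives Eq.~\eqref{eq:sys2a}. The last two terms of Eq.~\eqref{eq:sys2b} contribute
\begin{equation}
\frac{\theta\tr A}{L}A^\circ+\Big(1-\frac{\theta\tr A}{L}\Big)A^\circ=A^\circ .
\end{equation}
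The first two contribute $-A^\circ$ by Eq.~\eqref{eq:id}. So the system has a nonzero solution.

At $x'$ the system gives $k=(-\Theta,-v_2)$ and $v_1=\Theta+c\one$ for a number $c$. Then $v=-k+c(\one,0)$ lies in $\mathcal P\cap\mathcal W$, so $v=0$. Taking the trace of $v_1$ gives $c=0$, and hence $\Theta=0$ and $k=0$. \eop

\sect{From critical points to master integrals}
Apply Lemma~\ref{le:sep} to $\Phi_\sigma$ at generic masses. It shows that homogeneous polynomials of degree $d_\sigma$ take arbitrary prescribed values on the $\mu_\sigma$ critical points. The coordinates of these points are nonzero, so the same is true after multiplying by any monomial. Hence every layer $\mathbf{m^+}\vec\nu$ with $m\ge d_\sigma$ contains $\mu_\sigma$ integrals whose monomials $x^c$ in Eq.~\eqref{eq:M} are linearly independent as functions on the critical points. Select such integrals in every sector, and put $\mu=\sum_\sigma\mu_\sigma$. Theorem~\ref{th:main} follows from the next two lemmas.

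\begin{lem}\label{le:ind}
The $\mu$ selected integrals are linearly independent over $\C(D,y)$.
\end{lem}

\pf Suppose there is a relation with polynomial coefficients. Since the Laplace transform is injective, the corresponding distribution vanishes. Let $\sigma$ be maximal among the sectors that occur. Near an interior point of the face $\mathbb R^\sigma_+$ no other sector contributes. Taking the coefficient of a suitable $\delta^{(b)}(x_{\bar\sigma})$ gives
\begin{equation}
\sum_c Q_c(D,\partial_{x_\sigma})\big[x^c\,U^{-D/2}e^{-f}\big]=0,
\end{equation}
with polynomials $Q_c$ that are not all zero. After division by $U^{-D/2}e^{-f}$, this is an identity that is polynomial in $D$ and rational in $x$.

Substitute $x\to Dx/2$. All $x^c$ have the same degree, and $\partial_\alpha$ now acts on them as
\begin{equation}
\frac2D\,\partial_\alpha-\partial_\alpha(\log U+f).
\end{equation}
Let $Q_c^0$ be the coefficient in $Q_c$ of the highest power of $D$ that occurs in any of them. The leading term in $D$ gives $\sum_cQ_c^0(-\nabla(\log U+f))\,x^c=0$. At each critical point this reads $\sum_cQ_c^0(y)\,x^c=0$. By the choice of the monomials, all $Q_c^0(y)$ vanish for generic $y$, which is a contradiction. \eop

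\begin{lem}\label{le:dep}
Any $\mu+1$ integrals of the family are linearly dependent over $\C(D,y)$.
\end{lem}

\pf Let the $\nu_\alpha$ be complex. Up to $\Gamma$ functions, which change by rational factors under shifts, $\M_{\vec\nu}$ is the integral of $x^{\nu-1}G^{-D/2}$ with $G=U+F$. Total derivatives integrate to zero~\cite{LP,BBKP}.

We use the following published result~\cite{BBKP,Huh,AFST,MHT}. For any polynomial $G$, consider the span of the integrands $x^{\nu+b}G^{-D/2+j}$, with $b\in\mathbb Z^N$ and $j\in\mathbb Z$, modulo total derivatives. Its dimension over $\C(D,\nu)$ equals the number $n_c$ of critical points of $x^\nu G^{-D/2}$ on $\{x_1\cdots x_NG\ne0\}$, at generic exponents.

Apply this at algebraically independent masses. Dependence modulo total derivatives is the solvability of linear equations. So any $n_c+1$ integrals obey a relation whose coefficients are polynomials in $D$, $\nu$ and $y$. For sufficiently negative $\mathrm{Re}\,D$, the integrals are holomorphic in $\nu$ near nonnegative integers, and $x^{\nu-1}/\Gamma(\nu)\to\delta(x)$ as $\nu\to0$. The lowest-order term of the relation in the deviation of $\nu$ from integers is a nontrivial relation among the integrals with integer powers. It remains to show that $n_c\le\mu$.

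Put $\epsilon=2\nu/D$ and $|\epsilon|=\sum_\alpha\epsilon_\alpha$. The critical points solve $x_\alpha\partial_\alpha G=\epsilon_\alpha G$. Euler's identity gives $U/G=L+1-|\epsilon|$. Multiplying $x$ by this constant turns the equations into
\begin{equation}\label{eq:eps}
x_\alpha\partial_\alpha\Phi=\epsilon_\alpha ,
\end{equation}
and the sum of these is $F/U=|\epsilon|-L$.

Set $\epsilon=\tau e$ with indeterminates $e_\alpha$. Expand each solution as a Puiseux series in $\tau$, with coefficients algebraic over $\C(y,e)$. Differentiate $\Phi=\log U+F/U$ along the solution. With $\dot{}=\tau\,\ud/\ud\tau$, we obtain
\begin{align}
\frac{\dot U}{U}+|\epsilon|&=\sum_\beta\epsilon_\beta\frac{\dot x_\beta}{x_\beta},\\
\frac{\partial_{y_\alpha}U}{U}&=x_\alpha+\sum_\beta\epsilon_\beta\frac{\partial_{y_\alpha}x_\beta}{x_\beta}.
\end{align}
None of the logarithmic derivatives has a pole at $\tau=0$, and $\dot U/U$ tends to the order of $U$ in $\tau$. The first equation therefore shows that $U$ has a finite nonzero limit. The second shows that $x$ has a finite limit $x^0$.

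Let $\sigma$ be the support of $x^0$. By Eq.~\eqref{eq:eps}, $x^0$ is one of the $\mu_\sigma$ critical points of $\Phi_\sigma$. The Jacobian of Eq.~\eqref{eq:eps} at $x^0$ is block triangular. One block is the Hessian of $\Phi_\sigma$ with its rows multiplied by $x^0_\alpha\neq0$. The other is diagonal, with entries $\partial_\alpha\Phi(x^0)$ for $\alpha\notin\sigma$. These are nonzero, because $x^0$ does not depend on $y_\alpha$. So the Jacobian is invertible, and only one solution tends to $x^0$. Hence $n_c\le\mu$. \eop

\sect{Special masses}
Lemma~\ref{le:sep} does not need generic masses, so part of the result extends to all masses. This includes the equal shift $y_\alpha-\ui\eta$ of Ref.~\cite{LM} and the physical point $\eta=0$. For a sector $\sigma$, let $H_\sigma$ be the space of integrands $\C(D)[x_\sigma,1/U]\,U^{-D/2}e^{-F/U}$ modulo total derivatives. These derivatives integrate to subsector terms.

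\begin{thm}\label{th:special}
Let the masses and external momenta be arbitrary.

(i) For symbolic powers $\vec\nu$, the layer $\mathbf{m^+}\vec\nu$ with $m=N_s$ spans the whole family over $\C(D,\vec\nu)$.

(ii) If $\dim H_\sigma$ equals the number of nondegenerate critical points of $\Phi_\sigma$, then the integrals with $d_\sigma$ dots span $H_\sigma$.
\end{thm}

\pf For (ii), rescale $x\to Dx/2$, so that the weight is $e^{-D\Phi/2}$. The formal saddle-point expansion at a nondegenerate critical point is a linear functional that annihilates total derivatives. Suitably normalized, its leading term in $1/D$ is the value of the prefactor at that point. By Lemma~\ref{le:sep}, the matrix of these functionals on the monomials of degree $d_\sigma$ has full rank at leading order. So these monomials span a space of the required dimension.

For (i), use the same argument for $x^\nu G^{-D/2}$, with $\nu=\epsilon D/2$ and generic $\epsilon$. The critical points are nondegenerate, and their number is the dimension of the family by the result quoted in Lemma~\ref{le:dep}. We only need to separate the solutions of Eq.~\eqref{eq:eps} by homogeneous polynomials of degree $N_s$.

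Normalize at a solution $x'$ as in Lemma~\ref{le:sep}. Take unknowns $v\in\mathcal S$ and $\xi\in\C^N$. Use Eq.~\eqref{eq:sys1} with $k=\sum_\alpha\xi_\alpha\pi_\alpha$, together with
\begin{equation}
x_\alpha\langle\pi_\alpha,v\rangle+\epsilon_\alpha\xi_\alpha/x'_\alpha=0,\qquad\alpha=1,\dots,N .
\end{equation}
The determinant is homogeneous of degree $N_s$ in $x$. At any other solution $x$, the pair $v=v(x)$, $\xi=x-x'$ solves the system, by Eqs.~\eqref{eq:grad} and~\eqref{eq:id}. At $x'$ we get $v=-k$, and the remaining equations say that $\xi$ is in the kernel of the Hessian of $\Phi-\sum_\alpha\epsilon_\alpha\log x_\alpha$. This Hessian is invertible for generic $\epsilon$. \eop

The hypothesis in (ii) is the Lee--Pomeransky count~\cite{LP} with simple critical points. It can fail, for example when critical points are not isolated~\cite{Magic}. One can avoid it by letting the auxiliary masses flow along
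\begin{equation}
y_\alpha=m_\alpha^2+z+c_\alpha\frac{z}{z+1},
\end{equation}
with independent parameters $c_\alpha>0$. Theorem~\ref{th:main} then gives a closed system of differential equations in $z$ for MIs with $d_\sigma$ dots, whatever the physical masses $m_\alpha$ are. The expansion at $z=\infty$ still contains only equal-mass vacuum integrals. Along $z=-\ui\eta$ every $y_\alpha$ has the causal sign of its imaginary part, and the path ends at the physical masses.

\sect{Examples}
At one loop $d_\sigma=0$, and we recover the known reduction of $\mathbf{1^+}\vec\nu$~\cite{DN}. For $gg\to HH$ at two loops $N_s=9$, so Eq.~\eqref{eq:d} gives $m=3$ for seven propagators and $m=4$ for six. For five gluons $N_s=11$, which gives $m=4$ for eight propagators and $m=5$ for fewer. The values found in Ref.~\cite{LM}, for special masses, all respect these bounds, and they equal the bound in both seven-propagator sectors of $gg\to HH$.

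To test optimality, take $n$ mutually orthogonal Euclidean planes. In plane $j$ choose a generic triangle with edge vectors $e_{1j}+e_{2j}+e_{3j}=0$, and nonzero vectors $p_{bj}\perp e_{bj}$. With $\ell_1+\ell_2+\ell_3=0$, consider the two-loop graph with inverse propagators
\begin{equation}
\ell_b^2+y_{b0},\qquad(\ell_b+p_{bj})^2+y_{bj},
\end{equation}
for $b=1,2,3$ and $j=1,\dots,n$. Here $N=3n+3$ and $N_s=4n+3$, so the top sector has $d_\sigma=\min(n,4)$.

\begin{prop}\label{pr:opt}
For independent masses, this sector has $\mu_\sigma\ge2n^2+1$. Modulo subsectors, its numerator-free integrals in dimension $D$ with at most $r$ dots span a space of dimension at most
\begin{equation}\label{eq:rho}
\binom{r+2}{2}+nr(r+1)+\binom n2\binom r2 .
\end{equation}
Hence $d_\sigma$ dots are necessary for $n=1$, $n=2$ and all $n\ge22$. At least three dots are necessary for $n\ge5$.
\end{prop}

\pf On the maximal cut, the component of $\ell_b$ in plane $j$ is $u_je_{bj}+o_{bj}$, where $u_j$ is free and $o_{bj}$ is affine in $y$. The squared components orthogonal to all planes are
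\begin{equation}
\Lambda_b=-y_{b0}-\sum_j(u_je_{bj}+o_{bj})^2 .
\end{equation}
The Baikov polynomial~\cite{Baikov1} is their Gram determinant
\begin{equation}
q(\Lambda)=\Lambda_1\Lambda_2-\tfrac14(\Lambda_3-\Lambda_1-\Lambda_2)^2,
\end{equation}
a nondegenerate quadratic form. Put $g_j=-(e_{1j}^2,e_{2j}^2,e_{3j}^2)$. Any three of these vectors are independent.

\emph{Lower bound.} Critical points of $q$ on the cut with $q\ne0$ give distinct critical points of $\Phi$~\cite{LP}. Indeed, a point $w$ on the cut determines $(A,P)$ through the formula for $w$ in Eq.~\eqref{eq:grad}, and $\ud\log q=\langle(A,P),\ud w\rangle$. This vanishes on $\mathcal W$ exactly when $(A,P)\in\mathcal P$.

For $y_{bj}=y_{b0}-p_{bj}^2$ we have $o_{bj}=0$ and $\Lambda=c+\sum_jg_ju_j^2$, with $c_b=-y_{b0}$ generic. The critical equations are $u_j\,q(\Lambda,g_j)=0$, where $q(\cdot,\cdot)$ is the polar form. For each set $J$ of at most two indices, there are $2^{|J|}$ solutions with $u_j\ne0$ exactly for $j\in J$. At these, $\Lambda$ is the $q$-orthogonal projection of $c$ away from the $g_j$ with $j\in J$, and $q(\Lambda)\ne0$. The Hessian has the block $8u_iu_j\,q(g_i,g_j)$ on $J$ and the diagonal entries $4q(\Lambda,g_i)$ off $J$, so it is invertible. These $1+2n+4\binom n2=2n^2+1$ points therefore persist at generic masses.

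\emph{Upper bound.} Let $\phi=q^\gamma$ with $\gamma=(D-E-3)/2$. For a homogeneous polynomial $h$ in $\partial_b=\partial/\partial\Lambda_b$, write $[\beta,h]=u^\beta(h\phi)(\Lambda(u))$. Dots are mass derivatives, and $\partial\Lambda_b/\partial y$ is affine in $u$. So an integrand with at most $r$ dots is a combination of terms $[\beta,h]$ with $|\beta|\le\deg h\le r$.

We may work modulo total derivatives in $u$. The full Baikov integrand is obtained by replacing $y$ with $y-\mathcal D$ and dividing by $\prod_\alpha\mathcal D_\alpha$. An identity on the cut with coefficients polynomial in $y$ thus lifts to a relation among Feynman integrals, up to terms with a cancelled propagator.

Use $u\cdot\nabla_u\Lambda_b=2\Lambda_b+(\text{affine in }u)$ and the homogeneity of $\phi$. The total derivative $\sum_j\partial_{u_j}(u_j[\beta,h])$ then gives
\begin{equation}\label{eq:up}
(n+|\beta|+4\gamma-2\deg h)\,[\beta,h]\simeq\sum_{b,\beta'}c_{b\beta'}\,[\beta',\partial_bh],
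\end{equation}
with $|\beta'|\le|\beta|+1$. The factor on the left is nonzero, so we may assume $\deg h=r$ and $|\beta|\le r$.

Next let $l_j=\sum_b(g_j)_b\,\partial_b$, let $\deg h=r-1$, and let $\hat\jmath$ be the $j$th unit vector. The derivative $\partial_{u_j}[\beta,h]$ expresses $[\beta+\hat\jmath,l_jh]$ through $[\beta,\partial_bh]$ and $[\beta-\hat\jmath,h]$. After Eq.~\eqref{eq:up} is applied to the latter, all these terms have degree at most $|\beta|$ in $u$. By induction on $|\beta|$, we may take $h$ in $[\beta,h]$ modulo all $l_j$ with $\beta_j>0$. If $\beta$ has $0$, $1$, $2$ or more nonzero entries, this leaves $\binom{r+2}2$, $r+1$, $1$ or $0$ choices of $h$, respectively. Summing over $\beta$ gives Eq.~\eqref{eq:rho}.

By Theorem~\ref{th:main}, the sector has dimension $\mu_\sigma$ modulo subsectors. The number in Eq.~\eqref{eq:rho} is below $2n^2+1$ for $(r,n)=(0,1)$ and $(1,2)$, for $r=2$ and $n\ge5$, and for $r=3$ and $n\ge22$. \eop

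The cases $n=1,2$ have external momenta in at most four dimensions, and the others need more. The case $n\ge5$ shows that the value $m\le3$ seen in Ref.~\cite{LM} does not hold for all two-loop graphs. For independent masses, the optimal universal two-loop value is $m=5$.

\sect{Summary and outlook}
We have shown that, for independent masses, the layer-by-layer reduction closes at any loop order with $m=\min(t,L^2+L-2)+1$. A relation of degree $d$ is certified by a number of orders of the vacuum series that is linear in $d$. The closing layer is read off from the loop order and the number of scalar products, before any reduction is attempted. For arbitrary masses and symbolic powers, $N_s$ dots suffice.

Three questions remain open. We have not bounded the degree $d$ of the relations, so we make no claim about running times, and independent masses generally increase the number of MIs. For special masses and integer powers, we have proved the bound \eqref{eq:d} only under the hypothesis of Theorem~\ref{th:special}(ii). Finally, we do not know whether $L^2+L-2$ is optimal beyond two loops.

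\end{document}
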